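\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rq}{\mathcal{R}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hj}[1]{[\![#1]\!]}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
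\DeclareMathOperator{\re}{Re}

\title[Cyclotomic factors and reduced words]{Reduced words and the cyclotomic factors\\ of $q$-deformed rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyamoto showed that the $d$-th cyclotomic polynomial is a factor of the denominator of $[r/s]_q$ precisely when $r/s$ is equivalent to $\infty$ under the normal closure of $\sm1d01$ in $\PSL(2,\Z)$.
The original proof goes through the spherical, Euclidean and hyperbolic triangle groups.
We give a short proof from the presentation of the modular group and the triangle inequality.
For $d\ge6$, one induction shows that the absolute value of the denominator at $e^{2\pi i/d}$ increases along a shortest word.
For $d\le5$, shortest words have length at most three.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Morier-Genoud and Ovsienko \cite{MO20} attached to every rational number $r/s$ a rational function $[r/s]_q=\Rq_{r/s}(q)/\Sq_{r/s}(q)$, which for a positive integer $n$ is $[n]_q=1+q+\dots+q^{n-1}$.
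Their construction comes from a deformation of the modular group $\Gamma=\PSL(2,\Z)$, see also \cite{LM21}, and is closely tied to the Burau representation of the braid group $B_3$ \cite{MOV24}.
Throughout, fractions $r/s$ are in lowest terms with $s>0$, and $\Phi_d$ denotes the $d$-th cyclotomic polynomial.

The question of when $\Phi_d$ is a factor of $\Sq_{r/s}$ was answered for $d=2$ in \cite{MO20}, for $d=3,4$ in \cite{KMRWY25}, and for $d=5$, with the help of a computer, in \cite{BRY26}.
Miyamoto \cite{Miy26} then answered it for all $d$, and the purpose of this note is to give an elementary proof of that theorem.
Write $R=\pm\sm1101$ and $S=\pm\sm0{-1}10$ for the usual generators of $\Gamma$, and $N_d$ for the smallest normal subgroup containing $R^d$.

\newcommand{\stmtA}{%
Fix $d\ge2$. For every $\gamma\in\Gamma$ with $\gamma(\infty)=r/s$ we have
\[
\Phi_d\mid\Sq_{r/s}\iff\gamma\in\langle R\rangle N_d,
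\qquad
\Phi_d\mid\Rq_{r/s}\iff\gamma\in S\langle R\rangle N_d.
\]
In addition, each of $\Sq_{r/s}(e^{2\pi i/d})$ and $\Rq_{r/s}(e^{2\pi i/d})$ is either zero or of absolute value at least $1$.}
\begin{mainthm}[Theorem~\ref{body:A}]\label{thm:A}
\stmtA
\end{mainthm}

The two equivalences are \cite[Theorem A]{Miy26}, and the lower bound is a by-product of our argument.
In \cite{Miy26} the equivalences are deduced from the following statement about the representation $\rho_\xi\colon\Gamma\to\PGL(2,\C)$ obtained by setting $q=\xi$ in the deformed modular group.
Here it is a consequence of the same estimate as Theorem~\ref{thm:A}.

\newcommand{\stmtB}{%
If $\xi$ is a root of unity of order $d\ge2$, then $\rho_\xi(\gamma)$ fixes $\infty$ exactly for $\gamma\in\langle R\rangle N_d$, and $\ker\rho_\xi=N_d$.}
\begin{maincor}[Corollary~\ref{body:B}]\label{cor:B}
\stmtB
\end{maincor}

The assertion on the kernel essentially goes back to the work of Funar and Kohno \cite{FK14} on the Burau representation, with a correction by Dlugie \cite{Dlu24}.
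The proof in \cite{Miy26} has three parts, according to the geometry of the triangle group $\Gamma/N_d$.
For $d\le5$ it uses the identification of this group with $S_3$, $A_4$, $S_4$ or $A_5$, and for $d=6$ its structure as a plane crystallographic group.
For $d\ge7$ it uses a faithful Fuchsian realization with known point stabilizers, the trace identities for $\SL(2,\C)$, and the fact that an irreducible representation is determined by its character.

We use none of these results.
We write an element of $\Gamma/N_d$ as a word with as few letters $S$ as possible, and follow the lower left entry of the corresponding matrix at $q=e^{2\pi i/d}$.
For $d\ge6$ its absolute value grows at every letter $S$ (Proposition~\ref{prop:large}).
This is immediate from the triangle inequality, except after a factor $SR^{\pm2}$.
In that case the element has a second shortest word, and the induction hypothesis for the second word supplies the missing inequality.
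For $d\le5$ the same rewriting shows that there are at most three letters $S$ (Proposition~\ref{prop:small}).

The ingredients have classical models.
The growth of continuants whose entries have absolute value at least $2$ is the estimate behind the \'Sleszy\'nski--Pringsheim theorem.
Cohn combined it with the rewriting of words to find presentations of linear groups \cite{Coh66}, \cite{Coh68}, and Cuntz and Holm applied it to friezes \cite[Lemma 3.1]{CH19}.
Our rewriting rules are the familiar ones for shortest integer continued fractions, for which see Beardon, Hockman and Short \cite{BHS12}, read modulo $d$.
Proving an inequality by induction on the length, in order to obtain faithfulness, is modelled on the standard treatment of the geometric representation of a Coxeter group \cite[Section 5.4]{Hum90}.
No theorem from these works is needed below.

For completeness we also include Miyamoto's deduction of the conjecture of Byakuno, Ren and Yanagawa \cite[Conjecture 1.4]{BRY26}.

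\newcommand{\stmtC}{%
For $n\ge2$, the condition $\Phi_n\mid\Sq_{r/s}$ implies $[n]_q\mid\Sq_{r/s}$ and $(r,s)\equiv\pm(1,0)\pmod n$, and the condition $\Phi_n\mid\Rq_{r/s}$ implies $[n]_q\mid\Rq_{r/s}$ and $(r,s)\equiv\pm(0,1)\pmod n$.}
\begin{maincor}[Corollary~\ref{body:C}]\label{cor:C}
\stmtC
\end{maincor}

Section~\ref{sec:prelim} fixes the notation and translates the problem into one about a function $h$ on $\Gamma/N_d$.
Section~\ref{sec:cyclotomic} estimates $h$ and derives the three statements above.
The irreducibility results of \cite{Miy26} are a separate matter and are not treated here.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{MO20} and \cite[Section 2]{BRY26}.
Let
\[
R_q=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad S_q=\begin{pmatrix}0&-q^{-1}\\1&0\end{pmatrix}.
\]
A fraction $r/s>1$ can be expanded as $\hj{c_1,\dots,c_k}=c_1-1/(c_2-\dots-1/c_k)$ with integers $c_i\ge2$, and $[r/s]_q$ is then the ratio of the upper left to the lower left entry of $R_q^{c_1}S_q\cdots R_q^{c_k}S_q$.
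The rule $[\alpha+1]_q=q[\alpha]_q+1$ extends the definition to all of $\Q$.
One writes $[r/s]_q=\Rq_{r/s}/\Sq_{r/s}$ in lowest terms over $\Z[q^{\pm1}]$, with the unit chosen so that $\Sq_{r/s}$ is a polynomial with constant term $1$.
All divisibility statements refer to the ring $\Z[q^{\pm1}]$.

We take for granted the presentation $\Gamma=\langle R,S\mid S^2,(SR)^3\rangle$, see \cite{Ser80}, and the fact that $\langle R\rangle$ is the stabilizer of $\infty$ in $\Gamma$.
Fix $d\ge2$.
Keeping the names of the generators, we put
\[
\Delta=\Gamma/N_d=\langle R,S\mid S^2,\ (SR)^3,\ R^d\rangle .
\]
For a root of unity $\xi$ of order $d$, direct multiplication gives
\begin{equation}\label{eq:relations}
S_\xi^2=-\xi^{-1}I,\qquad (S_\xi R_\xi)^3=-I,\qquad R_\xi^d=I.
\end{equation}
Hence $R\mapsto R_\xi$, $S\mapsto S_\xi$ defines a homomorphism $\rho_\xi\colon\Gamma\to\PGL(2,\C)$ which is trivial on $N_d$.

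From now on $\zeta=e^{2\pi i/d}$, and $[c]=(\zeta^c-1)/(\zeta-1)$ for $c\in\Z$.
The scalars in \eqref{eq:relations} have absolute value $1$.
So substituting $R_\zeta$ and $S_\zeta$ in any expression for $g\in\Delta$ gives a matrix $M(g)$ which is well defined up to a scalar of absolute value $1$.
We define the \emph{height} $h(g)$ to be the absolute value of the lower left entry of $M(g)$, and we regard $h$ also as a function on $\Gamma$.

Multiplication by $R_\zeta$ on the left preserves the bottom row, and on the right it multiplies the first column by $\zeta$.
Thus
\begin{equation}\label{eq:invariance}
h(R^agR^b)=h(g)\qquad(a,b\in\Z).
\end{equation}
Moreover $R_\zeta^c=\sm{\zeta^c}{[c]}01$ for all $c\in\Z$, so that a bottom row $(x,y)$ is transformed according to
\begin{equation}\label{eq:row}
(x,y)\,R_\zeta^cS_\zeta=\bigl([c]x+y,\ -\zeta^{c-1}x\bigr).
\end{equation}

The next lemma is a form of the known description of the columns of deformed matrices, compare \cite[Proposition 2.3]{BRY26} and \cite[Lemma 2.1]{Miy26}.

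\begin{lemma}\label{lem:height}
If $\gamma\in\Gamma$ and $\gamma(\infty)=r/s$, then $|\Sq_{r/s}(\zeta)|=h(\gamma)$ and $|\Rq_{r/s}(\zeta)|=h(S\gamma)$.
\end{lemma}

\begin{proof}
Take $n\ge0$ so large that $r/s+n=\hj{c_1,\dots,c_k}>1$.
As $R^cS$ acts by $z\mapsto c-1/z$, the element $\gamma_0=R^{-n}R^{c_1}S\cdots R^{c_k}S$ sends $\infty$ to $r/s$.
Thus $\gamma\in\gamma_0\langle R\rangle$, and by \eqref{eq:invariance} we may assume $\gamma=\gamma_0$.
Let $A$ and $C$ be the upper and lower entries in the first column of $R_q^{-n}R_q^{c_1}S_q\cdots R_q^{c_k}S_q$.
Then $A/C=[r/s]_q$, because $R_q$ acts by $z\mapsto qz+1$.
The determinant of this matrix is a power of $q$, so $A$ and $C$ are coprime, and unique factorization gives $(A,C)=\pm q^m(\Rq_{r/s},\Sq_{r/s})$ for some $m$.
Finally $h(\gamma)=|C(\zeta)|$ and $h(S\gamma)=|A(\zeta)|$, since left multiplication by $S_\zeta$ moves the top row to the bottom.
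\end{proof}

\section{Cyclotomic factors}\label{sec:cyclotomic}

\subsection{Reduced words}\label{sec:words}

A \emph{word} of \emph{length} $k\ge0$ is an expression
\[
R^{c_0}SR^{c_1}S\cdots SR^{c_k}
\]
with $k$ letters $S$, where the exponents are read modulo $d$.
We call $c_1,\dots,c_{k-1}$ its \emph{inner exponents}.
A word is \emph{reduced} if no word of smaller length represents the same element of $\Delta$.
Every element has a reduced word, and an initial segment of a reduced word is reduced.

Let $\eps=\pm1$.
The relation $(SR)^3=1$ and its inverse give the first of the following identities in $\Delta$, and the second is the square of the first:
\begin{align}
SR^{\eps}S&=R^{-\eps}SR^{-\eps},\label{eq:one}\\
SR^{2\eps}S&=R^{-\eps}SR^{-2\eps}SR^{-\eps}.\label{eq:two}
\end{align}
By $S^2=1$ and \eqref{eq:one}, \emph{no inner exponent of a reduced word is $0$ or $\pm1$ modulo $d$}.
The substitution \eqref{eq:two} replaces an inner exponent $2\eps$ by $-2\eps$ and subtracts $\eps$ from its two neighbours.
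We call it a \emph{flip}.
It changes neither the element nor the length, so \emph{a flip turns a reduced word into a reduced word}.

\subsection{The height of a reduced word}\label{sec:growth}

\begin{theorem}\label{thm:gap}
Let $d\ge2$ and $g\in\Delta$.
Then $h(g)=0$ if $g\in\langle R\rangle$, and $h(g)\ge1$ otherwise.
\end{theorem}

The first assertion is clear, since $R_\zeta$ is upper triangular.
The second follows from the next two propositions.

\begin{proposition}\label{prop:large}
Let $d\ge6$.
If $w$ is a word such that $wS$ is reduced, then $h(wS)>h(w)$.
Consequently every reduced word of positive length has height at least $1$.
\end{proposition}

\begin{proof}
We use induction on the length of $w$.
If it is $0$, then $h(w)=0$ and $h(wS)=1$.
Otherwise write $w=vSR^c$, where $c\not\equiv0,\pm1$ because $wS$ is reduced.
Let $(x,y)$ be the bottom row of $M(vS)$.
By \eqref{eq:invariance} and \eqref{eq:row},
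\[
h(w)=h(vS)=|x|,\qquad h(vSR^jS)=\bigl|[j]x+y\bigr|\quad(j\in\Z).
\]
The case $j=0$ reads $h(v)=|y|$.
Since $vS$ is reduced, the induction hypothesis gives $|x|>|y|$.

Suppose that $c\not\equiv\pm2$, so that we may take $3\le c\le d-3$.
Then
\[
\bigl|[c]\bigr|=\frac{\sin(c\pi/d)}{\sin(\pi/d)}\ge\frac{\sin(3\pi/d)}{\sin(\pi/d)}=1+2\cos\frac{2\pi}d\ge2,
\]
and hence $h(wS)=|[c]x+y|\ge2|x|-|y|>|x|$.

Suppose that $c\equiv2\eps$ with $\eps=\pm1$.
Flipping this exponent in $wS$ gives a reduced word which begins with $vR^{-\eps}S$.
The induction hypothesis therefore applies to $vR^{-\eps}$.
As $vSR^\eps S=vR^{-\eps}SR^{-\eps}$ by \eqref{eq:one}, it yields
\[
\bigl|[\eps]x+y\bigr|=h(vR^{-\eps}S)>h(vR^{-\eps})=|y|.
\]
For $z=y/([\eps]x)$ this says that $|1+z|>|z|$, that is, $\re z>-\frac12$.
Using $|[\eps]|=1$ and $[2\eps]=[\eps](1+\zeta^\eps)$, we get
\[
\frac{h(wS)}{h(w)}=|1+\zeta^\eps+z|\ge\re(1+\zeta^\eps+z)>\frac12+\cos\frac{2\pi}d\ge1.
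\]
This completes the induction.

Along a reduced word the height is thus $1$ after the first letter $S$, increases at every further letter $S$, and is unchanged by the powers of $R$.
This proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:small}
Let $2\le d\le5$.
Every reduced word has length at most $3$, and has height at least $1$ if its length is positive.
\end{proposition}

\begin{proof}
A word of length $1$ has height $1$.
If a reduced word has length $k\ge2$, then $d\in\{4,5\}$ and all its inner exponents are $\pm2$ modulo $d$, as no other residues are allowed.
Two adjacent inner exponents cannot both be $2\eps$, since flipping one of them would turn the other into $\eps$.
Three adjacent ones would therefore be $2\eps,-2\eps,2\eps$.
Flipping the first and the third would turn the middle one into $-4\eps$, which is $0$ or $\pm1$ modulo $d$.
Hence $k\le3$.

The bottom row of $S_\zeta$ is $(1,0)$.
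By \eqref{eq:invariance} and \eqref{eq:row}, the height is $|[c_1]|$ for $k=2$ and $|[c_1][c_2]-\zeta^{c_1-1}|$ for $k=3$.
Both are at least $1$, because $|[\pm2]|=2\cos(\pi/d)\ge\sqrt2$.
\end{proof}

An element outside $\langle R\rangle$ has a reduced word of positive length, so Theorem~\ref{thm:gap} is proved.

\subsection{The divisibility criterion}\label{sec:criterion}

\begin{theorem}\label{body:A}
\stmtA
\end{theorem}

\begin{proof}
An element of $\Z[q^{\pm1}]$ is a multiple of $\Phi_d$ exactly when it vanishes at $\zeta$.
By Theorem~\ref{thm:gap}, the function $h$ on $\Gamma$ is zero on $\langle R\rangle N_d$ and at least $1$ elsewhere.
Now apply Lemma~\ref{lem:height}, noting that $S\gamma\in\langle R\rangle N_d$ is equivalent to $\gamma\in S\langle R\rangle N_d$.
\end{proof}

\begin{corollary}\label{body:B}
\stmtB
\end{corollary}

\begin{proof}
Express $\gamma$ in the generators, and let $C\in\Z[q^{\pm1}]$ be the lower left entry of the corresponding product of $R_q^{\pm1}$ and $S_q$.
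Then $\rho_\xi(\gamma)$ fixes $\infty$ exactly when $C(\xi)=0$.
Since $\xi$ and $\zeta$ are conjugate over $\Q$, this is equivalent to $h(\gamma)=|C(\zeta)|=0$, and so to $\gamma\in\langle R\rangle N_d$ by Theorem~\ref{thm:gap}.
In particular $N_d\subset\ker\rho_\xi\subset\langle R\rangle N_d$.
As $R_\xi^j$ is scalar only for $d\mid j$, the kernel is $N_d$.
\end{proof}

\begin{corollary}\label{body:C}
\stmtC
\end{corollary}

\begin{proof}
Choose $\gamma$ with $\gamma(\infty)=r/s$.
By Theorem~\ref{body:A}, the first condition means that $\gamma\in\langle R\rangle N_n$.
For every divisor $d>1$ of $n$ we have $N_n\subset N_d$, so $\Phi_d\mid\Sq_{r/s}$ by the same theorem.
The product of these distinct irreducible factors is $[n]_q$.
Elements of $N_n$ reduce to $\pm I$ modulo $n$, so the first column $\pm(r,s)$ of $\gamma$ is congruent to $\pm(1,0)$.
Under the second condition one argues in the same way with $S\gamma$, whose first column is $\pm(-s,r)$.
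\end{proof}

\end{document}
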